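\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\scd}{\operatorname{scd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\torus}{\mathcal{D}}
\newcommand{\OS}{\mathcal{O}}

\title{Classifying torsors of arbitrary tori with Brauer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duncan and Singh identify the torsors of a retract rational torus with the kernel of a map between Brauer groups. We remove the rationality hypothesis by allowing subquotients. Over a local or global field, the torsors of every torus are functorially the homology of a three-term complex of algebraic Brauer groups, and we determine exactly which base fields have this property. Over an infinite finitely generated field of Kronecker dimension $d$, the torsors of every torus are classified by $d$ successive invariants in subquotients of algebraic Brauer groups, and the number $d$ is optimal.
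\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $T$ be a torus over a field $k$, so that $H^1(F,T)$ is the group of $T$-torsors over an extension $F/k$. We study descriptions of the form
\begin{equation}\label{eq:main}
H^1(k,T)\cong
\frac{\ker\left(\Br(E_1)\to\Br(E_0)\right)}
{\operatorname{im}\left(\Br(E_2)\to\Br(E_1)\right)},
\end{equation}
where $E_0,E_1,E_2$ are \'etale $k$-algebras, and we ask what replaces them when they do not exist.

The case $E_2=0$ is well understood. Blunk~\cite{Blunk} treated the tori of del Pezzo surfaces of degree $6$, and Duncan~\cite{Duncan} extended the method to other toric varieties. The general statement is \cite[Theorems 1.3 and 1.4]{DS}.

\begin{theorem}[Duncan, Singh]\label{thm:DS}
If $T$ is retract rational, then $H^1(k,T)$ is the kernel of a map $\Br(E_1)\to\Br(E_0)$. Such a map can be read off from any permutation presentation of the Mackey functor $H^1(-,M)$, where $M$ is the character lattice of $T$.
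\end{theorem}

Singh~\cite{Singh} has since computed these maps for generalized del Pezzo tori. As long as one asks for a \emph{subgroup} of a Brauer group, the hypothesis cannot be weakened \cite{BDLM}.

\begin{theorem}[Ballard, Duncan, Lamarche, McFaddin]
The functor $H^1(-,T)$ on field extensions of $k$ embeds in $\Br(E\otimes_k-)$ for some \'etale algebra $E$ if and only if $T$ is retract rational.
\end{theorem}

This already excludes the norm one torus of a biquadratic extension. It does not exclude \emph{subquotients}, and these do occur: Platonov~\cite{Platonov} expressed $\widehat H^{-1}(\Gal(K/k),K^\times)$, for bicyclic $K/k$, as a quotient of $\Br(K/k)$. We show that subquotients reach all tori, and that the number of subquotients required is governed by the dimension of the base field.

Let $k_s$ be a separable closure of $k$ and put $\Gamma=\Gal(k_s/k)$. For a finite $\Gamma$-set $X$ with \'etale algebra $E$ and any field extension $F/k$, the \emph{algebraic Brauer group} is
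\[
\Br_1(X,F):=\ker\left(\Br(E\otimes_kF)\to\Br(E\otimes_k k_sF)\right).
\]
It is the union of the relative Brauer groups attached to the finite separable extensions of $k$. In particular $\Br_1(X,k)=\Br(E)$. A homomorphism $\Z[X]\to\Z[X']$ induces a map of these groups, which is an integral combination of restrictions, corestrictions and conjugations.

We call $k$ a \emph{Tate field} if $H^2(L,\Q/\Z)=0$ for every finite separable $L/k$. All local and global fields are Tate fields, by a theorem of Tate \cite[\S6, Theorem 4]{SerreMod}. So are all fields with $\cd k(\sqrt{-1})\le1$.

\begin{theorem}[Description Theorem]\label{thm:description}
Let $T$ be a $k$-torus with cocharacter lattice $N$, split by a finite Galois extension with group $G$. Assume that $k$ is a Tate field or that $T$ is retract rational. Choose finite $G$-sets $X_j$ and an exact sequence of Mackey functors
\begin{equation}\label{eq:mackey}
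H^0(-,\Z[X_2])\to H^0(-,\Z[X_1])\to H^0(-,\Z[X_0])\to H^0(-,N)\to0 .
\end{equation}
Then, functorially in all field extensions $F/k$, the group $H^1(F,T)$ is the homology of
\[
\Br_1(X_2,F)\to\Br_1(X_1,F)\to\Br_1(X_0,F).
\]
\end{theorem}

Sequences \eqref{eq:mackey} always exist, so \eqref{eq:main} holds for every torus over a number field. The condition on $k$ is the right one, even if we allow full Brauer groups and arbitrary natural maps. All our functors go from field extensions of $k$ to abelian groups, and a \emph{subquotient} is a quotient of a subfunctor.

\begin{theorem}[Converse Theorem]\label{thm:converse}
The following are equivalent.
\begin{enumerate}
\item $k$ is a Tate field.
\item For every $k$-torus $T$, the functor $H^1(-,T)$ is a subquotient of $\Br(E\otimes_k-)$ for some \'etale algebra $E$.
\item The same holds for the norm one torus of every finite Galois extension of $k$.
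\end{enumerate}
\end{theorem}

Over the remaining fields one needs a sequence of invariants, each defined where the previous ones vanish.

\begin{definition}
The \emph{Brauer length} $\ell(T)$ is the least $d$ for which there is a filtration
\[
0=\mathcal F_0\subseteq\mathcal F_1\subseteq\dots\subseteq\mathcal F_d=H^1(-,T)
\]
such that each $\mathcal F_i/\mathcal F_{i-1}$ is a subquotient of some $\Br_1(X_i,-)$.
\end{definition}

Our main result gives the optimal bound, which depends neither on the dimension of $T$ nor on its splitting group.

\begin{theorem}[Length Theorem]\label{thm:length}
Let $d\ge1$. Suppose that $k$ is finitely generated, either of transcendence degree $d-1$ over a global or nonarchimedean local field, or of transcendence degree $d$ over an algebraically closed or real closed field. Then
\[
\max_T\ \ell(T)=d,
\]
where $T$ runs over all $k$-tori. The maximum is attained by the norm one torus of a Galois extension.
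\end{theorem}

This covers every infinite finitely generated field, with $d$ its Kronecker dimension. It follows that every torus over every field has finite Brauer length. The upper bound holds a fortiori for full Brauer groups. The lower bound is proved for algebraic Brauer groups. If transcendental classes are also allowed, we prove only what Theorem~\ref{thm:converse} gives, namely that one step is not enough when $d\ge2$.

\smallskip

Section~\ref{sec:prelim} fixes notation for lattices and tori, and Section~\ref{sec:tate} treats Tate fields. Theorem~\ref{thm:description} is proved in Section~\ref{sec:description}. Section~\ref{sec:length} characterizes $\ell(T)$ for a single torus over an arbitrary field. We use this to prove Theorem~\ref{thm:converse} in Section~\ref{sec:converse} and Theorem~\ref{thm:length} in Section~\ref{sec:length_proof}. Section~\ref{sec:example} works out the biquadratic case.

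\section{Lattices and tori}
\label{sec:prelim}

For the standard facts in this section, see \cite{CTS}, \cite{Vos} and \cite[\S2]{BDLM}.

\subsection{Lattices}

Modules over profinite groups are discrete. For a lattice $L$ and a module $A$ we have $\Ext^n(L,A)=H^n(\Gamma,\Hom(L,A))$. We write Yoneda products as composition.

A module $A$, not necessarily finitely generated, is \emph{coflasque} if $H^1(U,A)=0$ for all open, hence all closed, subgroups $U$. A lattice $L$ is \emph{flasque} if its dual is coflasque. Equivalently, $\Ext^1(L,P)=0$ for all permutation lattices $P$. A lattice $Z$ is \emph{quasi-permutation} if there is an exact sequence
\begin{equation}\label{eq:qp}
0\to Z\to P'\to P''\to0
\end{equation}
with $P',P''$ permutation lattices. This holds if and only if the torus $\torus(Z)$ with character lattice $Z$ is stably rational.

A flasque lattice restricts to a permutation lattice on a subgroup $H$ of order $2$. By periodicity,
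\begin{equation}\label{eq:order2}
\Ext^n_H(L,A)=0\qquad(|H|=2,\ n\text{ odd},\ L\text{ flasque},\ A\text{ coflasque}).
\end{equation}

\subsection{Resolutions}

Let $M=M_0$ be the character lattice of $T$. There are exact sequences of lattices
\begin{gather}
0\to C\to P\to M\to0,\label{eq:cofl}\\
0\to M_j\to P^j\to M_{j+1}\to0\qquad(j\ge0),\label{eq:fl}
\end{gather}
with $P$ and the $P^j$ permutation, $C$ coflasque, and $M_j$ flasque for $j\ge1$. Denote their classes by
\[
\xi\in\Ext^1(M,C),\qquad \eta_{j+1}\in\Ext^1(M_{j+1},M_j).
\]
The torus $T$ is retract rational if and only if $M_1$ is \emph{invertible}, that is, a summand of a permutation lattice \cite[Theorem 3.14]{Saltman}.

A sequence \eqref{eq:mackey} is the same as a sequence of $G$-lattices
\[
\Z[X_2]\to\Z[X_1]\to\Z[X_0]\to N\to0
\]
that is exact on $H$-invariants for all $H\le G$. Equivalently, it is exact and its three kernels are coflasque. Dualizing, it amounts to a choice of \eqref{eq:fl} for $j=0,1,2$, with $P^j=\Z[X_j]$.

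\subsection{Galois cohomology}

Given $F/k$, put $A_F=(k_sF)^\times$ and $\Delta=\Gal(k_sF/F)$, a closed subgroup of $\Gamma$. By Hilbert's Theorem 90, $A_F$ is a coflasque $\Delta$-module, and inflation gives
\[
H^1(F,T)=\Ext^1_\Delta(M,A_F),\qquad \Br_1(X,F)=\Ext^2_\Delta(\Z[X],A_F).
\]
Since $\Ext^1_\Delta(P,A_F)=0$, we have
\begin{equation}\label{eq:versal}
H^1(F,T)=\{c\xi : c\in\Hom_\Delta(C,A_F)\}.
\end{equation}

\section{Tate fields}
\label{sec:tate}

We write $\scd$ for strict cohomological dimension and use the following facts from \cite[I.3, II.2--4]{SerreGC}. Neither $\cd$ nor $\scd$ increases on closed subgroups, $\cd_p$ is subadditive in group extensions, and $\cd_p\le\scd_p\le\cd_p+1$. If $\cd_p=n<\infty$, then $\scd_p=n$ if and only if $H^{n+1}(U,\Z)$ has no $p$-torsion for all open $U$. A field of characteristic $p$ has $\cd_p\le1$. An extension of transcendence degree $e$ raises $\cd_p$ by at most $e$.

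The next lemma deals with orderings. Statements of this kind go back to Arason~\cite{Arason}; see also \cite{Scheiderer}. We include a proof because we need it for complexes.

\begin{lemma}\label{lem:real}
Suppose $n\ge2$ and $\scd k(\sqrt{-1})\le n$. Let $Y$ be a bounded complex of $\Gamma$-modules in cohomological degrees $\le0$. If $\alpha\in H^{n+1}(\Gamma,Y)$ vanishes on every subgroup of order $2$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Suppose $\alpha\ne0$. Cohomology commutes with decreasing intersections of closed subgroups, so there is a minimal closed $H$ with $\alpha|_H\ne0$. Replace $\alpha$ by $\alpha|_H$. Let $H'\le H$ be the stabilizer of $\sqrt{-1}$. Then $H^m(H',Y)=0$ for $m>n$. So $H'$ has index $2$ and $2\alpha=0$. By minimality, $H$ is a pro-$2$ group. Let $\epsilon\in H^1(H,\Z/2)$ be the class of $-1$.

For $0\ne\chi\in H^1(H,\Z/2)$, let $\Z_\chi$ be the associated sign module and $\beta_\chi\in H^2(H,\Z)$ the Bockstein of $\chi$. The connecting maps of
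\[
0\to\Z_\chi\to\Z[H/\ker\chi]\to\Z\to0,\qquad
0\to\Z\to\Z[H/\ker\chi]\to\Z_\chi\to0
\]
are cup product with a class $e_\chi\in H^1(H,\Z_\chi)$ that lifts $\chi$ and satisfies $e_\chi\cup e_\chi=\beta_\chi$. Use the first sequence twice with $\chi=\epsilon$. The vanishing on $H'$ gives $\beta_\epsilon\cup\alpha\ne0$.

Suppose that some $\chi$ differs from $0$ and $\epsilon$, and put $\chi'=\chi+\epsilon$. By minimality $\alpha$ vanishes on $\ker\chi$, so the second sequence shows that $\alpha$ is a multiple of $e_\chi$. The class $\beta_{\chi'}\cup e_\chi\in H^3(H,\Z_\chi)$ is the Bockstein of $\chi'\cup\chi$, which vanishes by the relation $(-a)\cup(a)=0$. Thus $\beta_{\chi'}\cup\alpha=0$. By symmetry $\beta_\chi\cup\alpha=0$, and adding gives the contradiction $\beta_\epsilon\cup\alpha=0$.

Hence $H$ is procyclic. It is not $\Z_2$, since $\scd\Z_2=2$. So it is finite, and has order $2$ by the Artin--Schreier theorem. This contradicts the hypothesis.
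\end{proof}

\begin{prop}\label{prop:tate}
A field $k$ is a Tate field if and only if $\scd k(\sqrt{-1})\le2$. In particular, algebraic extensions of Tate fields are Tate fields.
\end{prop}

\begin{proof}
We have $H^2(L,\Q/\Z)=H^3(L,\Z)$ and $H^3(\Z/2,\Z)=0$. So the condition is sufficient by Lemma~\ref{lem:real}.

Let $k$ be a Tate field, put $k'=k(\sqrt{-1})$, and let $p$ be a prime. We may assume $p\ne\operatorname{char}k$. By passing to the limit, every separable algebraic extension $L$ of $k'(\mu_{p^\infty})$ has $\Br(L)\{p\}\cong H^2(L,\Q_p/\Z_p)=0$. Thus $\cd_pk'(\mu_{p^\infty})\le1$. The group $\Gal(k'(\mu_{p^\infty})/k')$ lies in $\Z_p^\times$, and in $1+4\Z_2$ if $p=2$, so it also has $\cd_p\le1$. Hence $\cd_pk'\le2$, and the criterion recalled above gives $\scd_pk'\le2$.
\end{proof}

\section{Proof of the Description Theorem}
\label{sec:description}

\begin{proof}[Proof of Theorem~\ref{thm:description}]
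Take the sequences \eqref{eq:fl} dual to \eqref{eq:mackey}, and abbreviate $\mathrm E^n(L)=\Ext^n_\Delta(L,A_F)$. We have exact sequences, natural in $F$,
\begin{gather}
0\to H^1(F,T)\xrightarrow{\ \eta_1\ }\mathrm E^2(M_1)\to\Br_1(X_0,F),\label{eq:les0}\\
\mathrm E^2(M_{j+1})\to\Br_1(X_j,F)\to\mathrm E^2(M_j)\xrightarrow{\ \eta_{j+1}\ }\mathrm E^3(M_{j+1}).\label{eq:les1}
\end{gather}
We claim that the last map in \eqref{eq:les1} is zero for $j=1,2$.

If $k$ is a Tate field, then $\Delta$ is the absolute Galois group of a Tate field. So $\mathrm E^3(M_{j+1})=0$ by Lemma~\ref{lem:real} and \eqref{eq:order2}. If $T$ is retract rational, then $M_1$ is invertible and $M_2$ is flasque, so $\eta_2=0$. Then $M_2$ is invertible, and $\eta_3=0$ for the same reason.

By the claim, $\mathrm E^2(M_1)$ is the cokernel of $\Br_1(X_2,F)\to\Br_1(X_1,F)$. Now apply \eqref{eq:les0}.
\end{proof}

In the retract rational case $P^1\cong M_1\oplus M_2$. The cokernel just described is then also the kernel of an idempotent on $\Br_1(X_1,F)$, and we recover the first assertion of Theorem~\ref{thm:DS}.

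\section{Brauer length}
\label{sec:length}

In this section $k$ is arbitrary.

\subsection{Generic splitting}

Call a lattice \emph{$d$-step} if it has a filtration of length $d$ with quasi-permutation quotients, possibly zero. Call a module \emph{locally $d$-step} if each finite subset lies in a $d$-step sublattice.

\begin{lemma}\label{lem:local}
If $B'\subseteq B$ is locally $(d-1)$-step and $B/B'$ is locally $1$-step, then $B$ is locally $d$-step.
\end{lemma}

\begin{proof}
The image of a finite subset of $B$ lies in a quasi-permutation lattice $Z\subseteq B/B'$. Choose a sublattice $L\subseteq B$ that contains the subset and has image $Z$. Choose a $(d-1)$-step lattice $L'$ with $L\cap B'\subseteq L'\subseteq B'$. Then $(L+L')/L'\cong Z$.
\end{proof}

\begin{lemma}\label{lem:plus}
Suppose that $k$ is separably closed in $F$, so that $\Delta=\Gamma$. There is a regular extension $F^+/F$ such that
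\begin{enumerate}
\item $\Br_1(X,F)\to\Br_1(X,F^+)$ is zero for all $X$, and
\item $A_{F^+}/A_F$ is locally $1$-step.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Omega=k_sF$. For each finite $L/k$ in $k_s$ and each $b\in\Br(\Omega/LF)$, choose a Severi--Brauer variety of positive dimension with class $b$, and take its Weil restriction to $F$. Let $F^+$ be the direct limit of the fields $F(V)$, where $V$ runs over the finite products of these restrictions. Then (1) holds.

Each $V_\Omega$ is a product of projective spaces whose factors are permuted by $\Gamma$. In the exact sequence
\[
0\to\Omega(V)^\times/\Omega^\times\to\operatorname{Div}V_\Omega\to\operatorname{Pic}V_\Omega\to0,
\]
the last term is therefore a permutation lattice. The middle term is the directed union of permutation lattices mapping onto it. This gives (2).
\end{proof}

Let $F_0$ be the function field of $\torus(C)$. Put $F_{i+1}=F_i^+$ and $A_i=A_{F_i}$. The sequence
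\[
0\to k_s^\times\oplus C\to A_0\to\operatorname{Div}\torus(C)_{k_s}\to0
\]
splits, since its first term is coflasque and its last term is a direct sum of permutation lattices. So the inclusion $c_0:C\to A_0$ has a $\Gamma$-equivariant retraction. We call $c_0\xi\in H^1(F_0,T)$ the \emph{generic torsor}.

\subsection{Criteria}

\begin{prop}\label{prop:criterion}
For $d\ge0$, the following are equivalent.
\begin{enumerate}
\item $\ell(T)\le d$.
\item The generic torsor becomes trivial over $F_d$.
\item $\xi=\xi'f$ for some $d$-step lattice $L$, some $f:M\to L$ and some $\xi'\in\Ext^1(L,C)$.
\item There are an iterated extension $R$ of $d$ stably rational tori and a homomorphism $R\to T$ such that $H^1(F,R)\to H^1(F,T)$ is onto for all $F/k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). The map $F_j\to F_{j+1}$ induces zero on every subquotient of $\Br_1(X,-)$. So it carries $\mathcal F_i(F_j)$ into $\mathcal F_{i-1}(F_{j+1})$.

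(2)$\Rightarrow$(3). Let $e\in\Ext^1(A_d/A_0,A_0)$ be the class of $A_d$. Since $c_0\xi$ dies in $\Ext^1(M,A_d)$, it equals $ef$ for some $f:M\to A_d/A_0$. By Lemmas~\ref{lem:local} and~\ref{lem:plus}, the image of $f$ lies in a $d$-step lattice. Now compose with a retraction of $c_0$.

(3)$\Rightarrow$(4). Take $R=\torus(L)$. By \eqref{eq:versal}, every torsor has the form $c\xi=(c\xi')f$, and $c\xi'\in H^1(F,R)$.

(4)$\Rightarrow$(1). Let $1=R_0\subseteq\dots\subseteq R_d=R$ have stably rational quotients, and let $\mathcal F_i$ be the image of $H^1(-,R_i)$. Then $\mathcal F_i/\mathcal F_{i-1}$ is a subquotient of $H^1(-,R_i/R_{i-1})$. The connecting map of \eqref{eq:qp} embeds the latter functor in some $\Br_1(X,-)$.
\end{proof}

The last step only uses classes split by a splitting field of $R$. Thus $\ell(T)$ is unchanged if it is defined with the relative Brauer groups of a single, sufficiently large, finite extension of $k$. Condition (4) also shows that $\ell(T)$ does not increase when the base field is extended.

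\begin{corollary}\label{cor:theta}
We have $\ell(T)\le1$ if and only if $\xi\eta_1\eta_2=0$ in $\Ext^3(M_2,C)$.
\end{corollary}

\begin{proof}
Suppose $\ell(T)\le1$. Then $\xi=\xi'f$ with $f:M\to Z$ and $Z$ as in \eqref{eq:qp}. Let $\zeta\in\Ext^1(P'',Z)$ be the class of \eqref{eq:qp}. As $\Ext^1(M_1,P')=0$, we have $f\eta_1=\zeta g$ for some $g:M_1\to P''$. But $g\eta_2\in\Ext^1(M_2,P'')=0$, so $\xi\eta_1\eta_2=0$.

Conversely, if $\xi\eta_1\eta_2=0$, then $x\eta_1\eta_2=0$ for every torsor $x$, by \eqref{eq:versal}. The sequences \eqref{eq:les0} and \eqref{eq:les1} are exact over any field. They show that $H^1(-,T)$ is a quotient of the kernel of $\Br_1(X_1,-)\to\Br_1(X_0,-)$.
\end{proof}

\section{Proof of the Converse Theorem}
\label{sec:converse}

The implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:converse} follows from Theorem~\ref{thm:description}, and (2)$\Rightarrow$(3) is trivial. For an open subgroup $U\le\Gamma$, every class in $H^2(U,\Q/\Z)=H^3(U,\Z)$ is inflated from the image of $U$ in some finite quotient of $\Gamma$. So (3)$\Rightarrow$(1) is a consequence of the following statement.

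\begin{prop}\label{prop:norm}
Let $T$ be the norm one torus of a Galois extension $K/k$ with finite group $G$. Suppose $H^1(-,T)$ is a subquotient of $\Br(E\otimes_k-)$. Then the inflation $H^3(H,\Z)\to H^3(K^H,\Z)$ is zero for every $H\le G$.
\end{prop}

\begin{proof}
We take \eqref{eq:cofl} to be $0\to\Z\to\Z[G]\to M\to0$. We may take $P^0$ free over $\Z[G]$, because then $\widehat H^{-1}(G',M_1)=H^1(G',\Z)=0$ for all $G'\le G$, which says that $M_1$ is flasque. Take $P^1$ to be a permutation $G$-lattice.

Let $F=k^{\mathrm{perf}}(t)$. Then $k_sF=\bar k(t)$ has trivial Brauer group by Tsen's theorem, so every class in $\Br(E\otimes_kF)$ is algebraic. Hence every $T$-torsor over $F$ is trivial over $F^+$. The map $\Z\to A_F$, $1\mapsto t$, has the $t$-adic valuation as a retraction. The proof of (2)$\Rightarrow$(3) in Proposition~\ref{prop:criterion} applies to this map and gives $\ell(T)\le1$. By Corollary~\ref{cor:theta}, $\xi\eta_1\eta_2=0$ over $\Gamma$.

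Put $L=\Z[G/H]$. The connecting maps
\[
\Hom_G(L,M_2)\to\Ext^1_G(L,M_1)\to\Ext^2_G(L,M)\to\Ext^3_G(L,\Z)=H^3(H,\Z)
\]
are onto, since $\Ext^1_G(L,P^1)$, $\Ext^2_G(L,P^0)$ and $\Ext^3_G(L,\Z[G])$ vanish. Every inflated class is therefore of the form $\xi\eta_1\eta_2h$ with $h:L\to M_2$, and so is zero.
\end{proof}

\section{Proof of the Length Theorem}
\label{sec:length_proof}

\subsection{The upper bound}

We work with complexes $Y=[Y_n\to\dots\to Y_0]$ of coflasque modules, with $Y_j$ in cohomological degree $-j$. Borrowing a term from \cite{Christensen}, we call a chain map $Y\to Y'$ of such complexes a \emph{ghost} if $H^2(U,Y_j)\to H^2(U,Y'_j)$ is zero for all $j$ and all open, hence all closed, subgroups $U$.

Let $Y_{\le1}$ be the subcomplex $[Y_1\to Y_0]$. A class in $H^1(U,Y)$ is \emph{short} if it comes from $H^1(U,Y_{\le1})$, that is, if it dies in $H^1(U,Y/Y_{\le1})$. It is \emph{locally short} if it is short on every subgroup of order $2$. Lemma~\ref{lem:real}, applied with $n=2$ to $(Y/Y_{\le1})[-2]$, gives:
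\begin{equation}\label{eq:short}
\text{over a Tate field, locally short classes are short.}
\end{equation}

\begin{lemma}\label{lem:ghost}
Let $k$ have transcendence degree at most $d-1$ over a Tate field $k_1$. Then any composite $Y^{(0)}\to\dots\to Y^{(d)}$ of $d$ ghosts kills every locally short class $x\in H^1(\Gamma,Y^{(0)})$.
\end{lemma}

\begin{proof}
We induct on the transcendence degree. Write $g:Y\to Y'$ for the first ghost. If $k/k_1$ is algebraic, then $x$ is short by \eqref{eq:short}. Since $Y'_0$ is coflasque, $H^1(\Gamma,Y'_{\le1})$ embeds in $H^2(\Gamma,Y'_1)$. Thus $g$ kills $x$.

Otherwise choose a field $k'\supseteq k_1$, algebraically closed in $k$, over which $k$ has transcendence degree $1$. The absolute Galois group of $k'$ is $\bar\Gamma=\Gamma/\Sigma$, where $\Sigma$ is the absolute Galois group of $k'_sk$. By Tsen's theorem $\cd\Sigma\le1$, so $\scd\Sigma\le2$.

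For a coflasque $\Gamma$-module $A$, let $I^\bullet(A)$ be the $\Sigma$-invariants of its standard resolution by continuous homogeneous cochains. This complex of $\bar\Gamma$-modules computes $H^*(\Sigma,A)$. Consider its subcomplexes
\[
I_B(A)=[I^0\to I^1\to B^2]\ \subseteq\ I_Z(A)=[I^0\to I^1\to Z^2],
\]
where $B^2$ and $Z^2$ are the coboundaries and cocycles. The map $I_Z(A)\to I^\bullet(A)$ is a quasi-isomorphism because $\scd\Sigma\le2$. The map $A^\Sigma\to I_B(A)$ is one because $H^1(\Sigma,A)=0$.

Apply these functors termwise and take total complexes. Since $g$ is a ghost, it maps $I_Z(Y)$ into $I_B(Y')$. For each closed $H\le\bar\Gamma$ with preimage $\tilde H\le\Gamma$, we obtain
\[
\lambda:\ H^1(\tilde H,Y)=H^1(H,I_Z(Y))\to H^1(H,I_B(Y'))=H^1(H,Y'^{\,\Sigma}).
\]
Its composite with inflation is $g_*$. It commutes with restriction in $H$. It also preserves short classes, because the construction applies compatibly to $Y_{\le1}\to Y'_{\le1}$.

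We claim that $\lambda(x)\in H^1(\bar\Gamma,Y'^{\,\Sigma})$ is locally short. Let $H\le\bar\Gamma$ have order $2$, and let $k''$ be the fixed field of $\tilde H$. By the Artin--Schreier theorem $k''(\sqrt{-1})=k'_sk$, so $k''$ is a Tate field. Then $x|_{\tilde H}$ is short by \eqref{eq:short}, and hence so is $\lambda(x)|_H$.

For coflasque $A$, inflation $H^q(H,A^\Sigma)\to H^q(\tilde H,A)$ is injective for $q=1,2$. So taking $\Sigma$-invariants of the remaining $d-1$ maps gives ghosts between complexes of coflasque $\bar\Gamma$-modules. By induction their composite kills $\lambda(x)$. Inflating to $\Gamma$ completes the proof.
\end{proof}

\begin{prop}\label{prop:upper}
If $k$ has transcendence degree at most $d-1$ over a Tate field, then $\ell(T)\le d$ for every $k$-torus $T$.
\end{prop}

\begin{proof}
The number $\scd k(\sqrt{-1})$ is finite. Choose an even $n\ge4$ that bounds it, and put
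\[
Y^{(i)}=[\Hom(P^n,A_i)\to\dots\to\Hom(P^0,A_i)].
\]
By Shapiro's lemma the terms are coflasque, and the maps $Y^{(i)}\to Y^{(i+1)}$ are ghosts by Lemma~\ref{lem:plus}.

The complex $Y=Y^{(0)}$ has cohomology $\Hom(M,A_0)$ in degree $0$ and $\Hom(M_{n+1},A_0)$ in degree $-n$. The obstruction to lifting the generic torsor $x$ to $H^1(\Gamma,Y)$ is $\pm x\eta_1\cdots\eta_{n+1}$. It vanishes, since $x\eta_1\cdots\eta_n$ lies in $\Ext^{n+1}(M_n,A_0)$, which is zero by Lemma~\ref{lem:real} and \eqref{eq:order2}.

Any lift is locally short. Indeed, for $H$ of order $2$, the outer terms of the exact sequence
\[
\Ext_H^{n+1}(M_{n+1},A_0)\to H^1(H,Y/Y_{\le1})\to\Ext^3_H(M_2,A_0)
\]
vanish by \eqref{eq:order2}. By Lemma~\ref{lem:ghost}, the lift dies in $H^1(\Gamma,Y^{(d)})$. So $x$ is trivial over $F_d$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

Every torus is defined over a finitely generated field. Therefore $\ell(T)$ is always finite.

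\subsection{A complex of permutation modules}

Fix a prime $p>d+1$, and put $\Lambda=\Z_{(p)}$ and $\Pi=\Z^d$. In this subsection, homology and cohomology are those of \emph{discrete} groups; see \cite[V.6, VII, VIII.10]{Brown}.

A \emph{flat} is a subgroup $W\le\Pi$ with torsion-free quotient. Let $(O,\partial)$ be the Orlik--Solomon complex of the arrangement of all flats of corank one. We use the following properties. They follow from \cite[\S3.1]{OT} by taking the direct limit over finite subarrangements.
\begin{itemize}
\item $O=\bigoplus_WO_W$, where $O_W$ is torsion-free and lies in degree $d-\rk W$, and $O_\Pi=\Z$.
\item $\partial$ has degree $-1$ and maps $O_W$ into $\bigoplus_{W'\supset W}O_{W'}$.
\item The subcomplex $\bigoplus_{W\supseteq W_0}O_W$ is the Orlik--Solomon complex of $\Pi/W_0$. It is acyclic if $W_0\ne\Pi$.
\end{itemize}

Let $\Phi$ be a covariant functor from flats, ordered by inclusion, to $\Lambda$-modules. Then $\partial$ and the transition maps make
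\[
\OS(\Phi)=\bigoplus_WO_W\otimes\Phi(W)
\]
a chain complex, and $\OS$ is an exact functor. Let $h_{W_0}$ be the functor with value $\Lambda$ on flats containing $W_0$ and value $0$ elsewhere. Then $\OS(h_{W_0})$ is acyclic for $W_0\ne\Pi$. Define a complex of $\Pi$-modules
\[
J=\OS\big(W\mapsto\Lambda[\Pi/W]\big),
\]
and let $J_{\le m}$ be its subcomplex in homological degrees $0,\dots,m$. Note that $J_0=\Lambda$.

The next lemma is an analogue of Lusztig's acyclicity theorems for coefficient systems on the Tits building \cite{Lusztig}.

\begin{lemma}\label{lem:rows}
If $V\le\Pi$ has finite index, then the complex $H_s(V,J_\bullet)$ is exact in degrees $i<d-s$.
\end{lemma}

\begin{proof}
We induct on $d$, the case $d=0$ being vacuous. The complex in question is $\OS(\Phi_s)$, where
\[
\Phi_s(W)=H_s(V,\Lambda[\Pi/W])=\Lambda[\Pi/(V+W)]\otimes\textstyle\bigwedge^s(V\cap W).
\]
The second equality is Shapiro's lemma, and it is natural in $W$ because $\Pi$ is abelian.

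First consider $s\ge1$. Let $B_\bullet(W)$ be the normalized bar complex of $V\cap W$ over $\Lambda$, with the direct summand $B_0$ removed. The map
\[
[v_1|\cdots|v_j]\mapsto v_1\wedge\dots\wedge v_j
\]
kills boundaries and induces multiplication by $j!$ on $H_j=\Lambda\otimes\bigwedge^j(V\cap W)$. Since $p>d$, it gives a natural quasi-isomorphism $\Phi_0\otimes B_\bullet\to\bigoplus_{s\ge1}\Phi_s[s]$.

Now $B_j$ has a basis of $j$-tuples of nonzero vectors. It is therefore a direct sum of functors $h_{W_0}$ with $1\le\rk W_0\le j$. The complex $\OS(\Phi_0\otimes h_{W_0})$ is the complex of the lemma for $s=0$, the group $\Pi/W_0$, and the image of $V$. By induction it is exact in degrees $<d-j$. So the total complex of $\OS(\Phi_0\otimes B_\bullet)$ is exact in degrees $<d$. This proves the lemma for $s\ge1$.

For $s=0$, let $B'_\bullet(W)$ be the bar complex of $W$ with coefficients in $\Lambda[\Pi/V]$. Its homology in degree $s$ is again $\Phi_s(W)$. Each $B'_j$ is a direct sum of functors $h_{W_0}$ with $\rk W_0\le j$, so $\OS(B'_j)$ is acyclic for $j<d$. Thus the spectral sequence with $E^2_{i,s}=H_i(\OS(\Phi_s))$ converges to zero in total degrees $<d$. In that range the rows $s\ge1$ vanish, and hence so does the row $s=0$.
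\end{proof}

For $V\le\Pi$ of finite index, Poincar\'e duality gives natural isomorphisms $H^q(V,-)\cong H_{d-q}(V,-)$ on bounded complexes. They identify corestriction with the map on homology induced by inclusion.

\begin{lemma}\label{lem:J}
Let $V\le\Pi$ have finite index and let $m\ge0$.
\begin{enumerate}
\item $H^2(V,J_{\le m})$ is torsion-free.
\item $H^1(V,J_{\le m})\to H^1(V,J_{\le m+1})$ is zero.
\item The class of $1\in J_0$ in $H^0(\Pi,J_{\le d-1})$ is not a corestriction from $p\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the spectral sequence $E^1_{i,s}=H_s(V,J_i)\Rightarrow H_{i+s}(V,J_{\le m})$, where $i\le m$. By Lemma~\ref{lem:rows}, in total degrees $j<d$ only the column $i=m$ survives to $E^2$. So the map
\[
H_j(V,J_{\le m})\to H_{j-m}(V,J_m)
\]
is injective for $j<d$. Its target is torsion-free, which gives (1). The same injectivity for $m+1$ gives (2).

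For (3), put $Q=\Pi/p\Pi$ and $\bar W=W/pW\le Q$. Let $\bar J$ be the quotient complex of $J_{\le d-1}$ with terms $\bigoplus_WO_W\otimes\F_p[Q/\bar W]$. The map
\[
H_d(\Pi,J_{\le d-1})\to H_d(Q,\bar J)
\]
kills the image of $H_d(p\Pi,J_{\le d-1})$, because the composite factors through $H_d(\bar J)=0$. It sends the Poincar\'e dual of $1$ to the image of a generator $\omega$ of $\bigwedge^dQ\subseteq H_d(Q,\F_p)$. So it suffices to show that $\omega\in E^1_{0,d}$ survives in the spectral sequence
\[
E^1_{i,s}=\bigoplus_{\rk W=d-i}O_W\otimes H_s(\bar W,\F_p)\ \Rightarrow\ H_{i+s}(Q,\bar J)\qquad(i\le d-1).
\]

The group $\F_p^\times$ acts on this spectral sequence, through scalar multiplication on $Q$ and on the sets $Q/\bar W$. The space $H_s(\bar W,\F_p)$ is dual to $\bigoplus_{a+2b=s}\bigwedge^a\bar W^*\otimes\operatorname{Sym}^b\bar W^*$. Its weights are thus the numbers $a+b$ with $a+2b=s$ and $a\le\rk W$. Differentials into $E_{0,d}$ come from terms with $s\le d$ and $\rk W<d$, whose weights lie in $[0,d-1]$. But $\omega$ has weight $d$, and $0,\dots,d$ are distinct modulo $p-1$. So $\omega$ survives.
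\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Suppose $\Gamma$ has a closed subgroup $H\cong\Z_p^d$ with $p>d+1$. Let $K/k$ be a finite Galois extension with $\Gal(k_s/K)\cap H\subseteq pH$. Then its norm one torus $T$ has $\ell(T)\ge d$.
\end{prop}

\begin{proof}
Put $G=\Gal(K/k)$ and take \eqref{eq:cofl} to be $0\to\Z\to\Z[G]\to M\to0$. Suppose $\ell(T)\le d-1$. The extension $\xi'$ of Proposition~\ref{prop:criterion}(3) gives lattices
\[
\Z=L_0\subseteq L_1\subseteq\dots\subseteq L_{d-1}
\]
with quasi-permutation quotients, such that $\Z\to L_{d-1}$ factors through the norm map $\Z\to\Z[G]$. Restrict everything to the dense subgroup $\Pi=\Z^d$ of $H$. The stabilizers of $\Pi$ on $G$ lie in $p\Pi$. Therefore $1\in H^0(\Pi,L_{d-1})$ is a corestriction from $p\Pi$.

We construct compatible morphisms $\phi_m:L_m\to J_{\le m}$ in the derived category of $\Z\Pi$-modules, starting from the inclusion $\phi_0:\Z\to\Lambda$. Suppose $\phi_m$ is given. Write $Z=L_{m+1}/L_m$ as in \eqref{eq:qp}, and let $e\in\Ext^1_\Pi(Z,L_m)$ be the class of $L_{m+1}$. This class is torsion, since $\Pi$ acts on the lattice $L_{m+1}$ through a finite group. Consider the exact sequence
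\[
\Ext^1_\Pi(P',J_{\le m})\to\Ext^1_\Pi(Z,J_{\le m})\to\Ext^2_\Pi(P'',J_{\le m}).
\]
By Shapiro's lemma and Lemma~\ref{lem:J}(1), the last group is torsion-free. So $\phi_me$ comes from the first group. By Lemma~\ref{lem:J}(2), it dies in $\Ext^1_\Pi(Z,J_{\le m+1})$. Hence the composite $L_m\to J_{\le m}\to J_{\le m+1}$ extends to $L_{m+1}$, giving $\phi_{m+1}$.

Applying $\phi_{d-1}$ shows that $1\in H^0(\Pi,J_{\le d-1})$ is a corestriction from $p\Pi$. This contradicts Lemma~\ref{lem:J}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
If $k_0$ is algebraically closed or real closed, then $k_0(t)$ is a Tate field, by Tsen's theorem and Proposition~\ref{prop:tate}. So in every case $k$ has transcendence degree $d-1$ over a Tate field, and Proposition~\ref{prop:upper} gives $\ell(T)\le d$.

The field $k$ also has a valuation with value group isomorphic to $\Z^d$. To obtain one, take the lexicographic valuation attached to a transcendence basis, compose it with a discrete valuation of the ground field in the global and local cases, and extend it to $k$. Choose a prime $p>d+1$ different from the residue characteristic. By the structure of tame inertia \cite[\S5.3]{EP}, a Sylow $p$-subgroup $H$ of the inertia group is isomorphic to $\Z_p^d$. As $pH$ is open in $H$, Proposition~\ref{prop:lower} applies to every sufficiently large finite Galois extension $K/k$.
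\end{proof}

\section{Revisiting biquadratic norm tori}
\label{sec:example}

Let $K/k$ be Galois with group $G=\{1,\sigma_1,\sigma_2,\sigma_3\}\cong(\Z/2)^2$ and quadratic subfields $K_i=K^{\sigma_i}$. Its norm one torus $T$ is not retract rational. We have $H^1(k,T)=k^\times/N_{K/k}K^\times$, and the cocharacter lattice $N$ is the augmentation ideal of $\Z[G]$. Consider
\[
0\to\Z\to\bigoplus_{i=1}^3\Z[G]^{\sigma_i}\to\Z[G]^3/\Z[G]\to N\to0 ,
\]
where $\Z=\Z[G]^G$ and $\Z[G]$ are embedded diagonally and the last map is
\[
(y_1,y_2,y_3)\mapsto(1-\sigma_1)y_1+\sigma_1(1-\sigma_2)y_2-(1-\sigma_3)y_3 .
\]
The kernel of the middle map consists of the diagonal $G$-invariants, both over $\Z$ and modulo every prime. Its cokernel is therefore torsion-free of rank $3$. This cokernel maps onto $N$, so the sequence is exact.

The module $\Z[G]^3/\Z[G]$ is free. Hence the kernel $N_1$ of the last map has $H^1(H,N_1)=\widehat H^{-1}(H,\Z)=0$ for all $H\le G$. We thus have a sequence \eqref{eq:mackey}, and Theorem~\ref{thm:description} gives the following.

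\begin{prop}
If $k$ is a Tate field, then $k^\times/N_{K/k}K^\times$ is isomorphic to the group of triples
\[
(b_1,b_2,b_3)\in\Br(K_1)\times\Br(K_2)\times\Br(K_3)
\]
whose three restrictions to $K$ agree, modulo the image of $\Br(k)$.
\end{prop}

For $k=\Q$ and $K=\Q(\sqrt{13},\sqrt{17})$, these triples detect the nontrivial torsor that is trivial at every place. By \cite{BDLM}, all normalized invariants with values in Brauer groups vanish on that torsor.

Finally, take $k=\mathbb C(a,b)$ and $K=k(\sqrt a,\sqrt b)$. The nonzero quaternion class $(a,b)\in\Br(k)\cong H^2(k,\Q/\Z)=H^3(k,\Z)$ is inflated from $G$. By Proposition~\ref{prop:norm}, $H^1(-,T)$ is not a subquotient of any $\Br(E\otimes_k-)$, and Theorem~\ref{thm:length} gives $\ell(T)=2$. The same $G$-lattice has Brauer length $1$ over $\Q$. So, unlike retract rationality, the Brauer length depends on the base field as well as on the $G$-lattice.

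\end{document}
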